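\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainProp}[MainThm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}

\title[Bounding the pseudoisotopy stable range]{A short proof of Randal-Williams' bound\\ on the pseudoisotopy stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams showed that in dimension $2n \geq 6$ the pseudoisotopy stable range is at most $2n-2$. We give a short proof, valid also for $2n=4$, by differentiating diffeomorphisms of $S^2 \times D^m$ along the disc $\{*\} \times D^m$. Its deepest inputs are simply-connected surgery and the $h$-cobordism theorem, each used once. No algebraic $K$-theory is needed.
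\end{abstract}
\maketitle

Let $M$ be a compact smooth manifold and $I=[0,1]$. A \emph{pseudoisotopy} of $M$ is a diffeomorphism of $M \times I$ which is the identity near $M \times \{0\} \cup \partial M \times I$. These form a topological group $P(M)$, which comes with a stabilisation map
$$\sigma : P(M) \lra P(M \times I).$$
The \emph{pseudoisotopy stable range} $\phi(m)$ is the largest $k$ such that $\sigma$ is $k$-connected whenever $\dim M \geq m$. Igusa \cite{Igusa} proved that $\phi(m) \geq \min\{\frac{m-7}{2}, \frac{m-4}{3}\}$. Our subject is the following bound in the other direction, which for $2n \geq 6$ is due to Randal-Williams \cite{RW}.

\begin{MainThm}\label{thm:main}
If $n \geq 2$ then $\phi(2n) \leq 2n-2$.
\end{MainThm}

The proof uses a single invariant. For $d \geq 3$ put
$$M_d := \{x \in \bR^3 : 1 \leq |x| \leq 2\} \times I^{d-3}, \qquad Q_d := [1,2] \times \{(0,0)\} \times I^{d-3},$$
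so that $Q_d \subset M_d \subset \bR^d$. Thus $M_d$ is a copy of $S^2 \times I^{d-2}$, in which $Q_d$ is the cube $\{*\} \times I^{d-2}$, and $M_{d+1} = M_d \times I$. Write $\Diff_\partial(M_d)$ for the group of diffeomorphisms which are the identity near the boundary. The Jacobian matrix of such a diffeomorphism is the identity on $\partial Q_d$, so there is a based map
$$\Diff_\partial(M_d) \lra \Omega^{d-2} \GL_d(\bR), \qquad f \longmapsto (x \mapsto D_x f,\ x \in Q_d).$$
Fix $n \geq 2$. Passing to $\GL = \bigcup_d \GL_d(\bR) \simeq O$ and taking homotopy groups gives
$$\delta_d : \pi_{4n+1-d}\,\Diff_\partial(M_d) \lra \pi_{4n-1}(O) \cong \bZ \qquad (2n+1 \leq d \leq 4n+1).$$
These maps behave differently at the two ends of the range of $d$.

\begin{MainProp}\label{prop:zero}
$\delta_{2n+1} = 0$.
\end{MainProp}

\begin{MainProp}\label{prop:nonzero}
$\delta_{4n+1} \neq 0$.
\end{MainProp}

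In Section \ref{sec:main} we show that if $\phi(2n) \geq 2n-1$ then $\delta_{d+1} \neq 0$ implies $\delta_d \neq 0$, which is incompatible with these two propositions. The reason is that a reflection fixes every stabilised pseudoisotopy, but changes the sign of $\delta_{d+1}$. Proposition \ref{prop:zero} is proved in Section \ref{sec:zero}, by deforming tangent vectors into secants, and Proposition \ref{prop:nonzero} is proved in Section \ref{sec:nonzero}, by surgery.

The proof in \cite{RW} uses the Weiss--Williams map, the stable parametrised $h$-cobordism theorem, a calculation in the algebraic $K$-theory of spaces, the cohomology of arithmetic groups, and new characteristic classes of block bundles. Sharper bounds, which we do not recover, have since come out of much longer calculations. The rational stable range of $D^d$ is $d-4$ for $d \geq 10$, by Krannich and Randal-Williams \cite{KRW} (see \cite{GKK} for other simply-connected spin manifolds), and that of $S^1 \times D^{d-1}$ is $d-5$ for $d \geq 6$, by Lobo Fernandes and Mu\~noz-Ech\'aniz \cite{LFME}. The shortest earlier route to an upper bound that we know is to exhibit one unstable class, such as those of Watanabe \cite{Watanabe} or Budney--Gabai \cite{BG}. In particular, an appendix of \cite{KRW} shows by classical methods that $\pi_{2n-2}(B\Diff_\partial(D^{2n+1})) \otimes \bQ \neq 0$ for many $n$. One then compares with the stable answer, as in Farrell--Hsiang \cite{FH}, which rests on the work of Waldhausen and Borel. The argument below needs no calculation of any pseudoisotopy space, stable or unstable, and treats all $n$ at once.

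Its ingredients have precedents, and only their combination is claimed to be new. Lowering $d$ one step at a time is the idea of Gromoll's filtration \cite{Gromoll}, whose relation to the derivative is studied for discs in \cite{BL, CSS}. The use of an involution to remove obstructions at the cost of a factor of $2$ is familiar from \cite{Hatcher, FH}; see also \cite{ME} for Gromoll filtrations away from $2$, and \cite{KRW} for the action of reflections. The secant homotopy is due to Goodwillie and Sinha, and we follow Budney's version \cite[Theorem 2.5]{Budney}. As in \cite{RW} and in Weiss' work \cite{Weiss}, the contradiction comes in the end from the relation $p_n = e^2$ for vector bundles of rank $2n$; an odd-dimensional form of it is used in \cite{KRW}. Proposition \ref{prop:nonzero} is a variant of Novikov's construction of homotopy equivalent manifolds with different Pontrjagin classes \cite{Novikov}, and was suggested by the knots with non-zero Smale invariant of Hughes and Melvin \cite{HM}.

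\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

All groups of diffeomorphisms have the $C^\infty$ topology and are based at the identity. The corners of $M_d$ play no role, as our diffeomorphisms are the identity near them. Let $P'(M) \subset P(M)$ consist of those $F$ which have the form $f \times \Id$ near $M \times \{1\}$. We use two standard facts. The inclusion $P'(M) \subset P(M)$ is a weak equivalence, because spaces of collars are contractible, and $F \mapsto f$ gives a fibration sequence
\begin{equation}\label{eq:fib}
\Diff_\partial(M \times I) \lra P'(M) \lra \Diff_\partial(M),
\end{equation}
by isotopy extension.

Each $\delta_d$ is a homomorphism. This is automatic unless $d=4n+1$, when the source is $\pi_0 \Diff_\partial(M_{4n} \times I)$. In that case any two classes have representatives $f$ and $g$ supported in $M_{4n} \times [0,\frac12]$ and $M_{4n} \times [\frac12,1]$ respectively, and the Jacobian of $fg$ is the concatenation of those of $f$ and $g$.

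\subsection{Stabilisation and reflection}

We recall the usual formula for $\sigma$, from \cite[Chapter II, \S 1]{Igusa} or \cite[\S 2.2]{GKK}. Parametrise a half-disc in $I \times I$ by
$$\Lambda(t,\theta) = (\tfrac12, 1) - \tfrac{1-t}{2}(\cos\theta, \sin\theta), \qquad t \in I,\ \theta \in [0,\pi].$$
For $F \in P'(M)$, the diffeomorphism $\sigma(F)$ of $M \times I \times I$ applies $F$ along each radius,
$$\sigma(F)(x, \Lambda(t,\theta)) = (x', \Lambda(t',\theta)) \quad \text{where } (x',t') = F(x,t),$$
and is the identity over the complement of the half-disc.

Now let $2n+1 \leq d \leq 4n$ and $k = 4n-d$. Let $r$ be the reflection
$$r(x,s,t) = (x,1-s,t) \quad \text{of} \quad M_{d+1} = M_{d-1} \times I \times I.$$
Conjugation by $r$ is an automorphism of $P(M_d)$ which preserves the subgroup $\Diff_\partial(M_{d+1})$. We write $\rho$ for its effect on the homotopy groups of either.

\begin{lem}\label{lem:reflect}
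\leavevmode
\begin{enumerate}[(i)]
\item $\rho$ fixes each element in the image of $\sigma_* : \pi_k P(M_{d-1}) \to \pi_k P(M_d)$.
\item $\delta_{d+1}(\rho(a)) = -\delta_{d+1}(a)$ for each $a \in \pi_k \Diff_\partial(M_{d+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
The reflection sends $(x,\Lambda(t,\theta))$ to $(x,\Lambda(t,\pi-\theta))$, so it commutes with every $\sigma(F)$. This gives (i).

For (ii), let $R \in O(d+1)$ be the linear part of $r$, so that
$$D_x(rfr) = R \cdot D_{r(x)}f \cdot R^{-1}.$$
As $r$ reverses one coordinate of the cube $Q_{d+1}$, precomposition with $r$ changes the sign of a class in $\pi_{4n-1}(\GL)$. Conjugation by $R$ does not change it: inside $\GL_{d+2}(\bR)$ we may instead conjugate by $R \oplus (-1)$, which lies in the connected group $SO(d+2)$.
\end{proof}

\subsection{The descent argument}

\begin{prop}\label{prop:descent}
Let $2n+1 \leq d \leq 4n$ and $k=4n-d$, and suppose that $\sigma_* : \pi_k P(M_{d-1}) \to \pi_k P(M_d)$ is onto. If $\delta_{d+1} \neq 0$ then $\delta_d \neq 0$.
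\end{prop}

\begin{proof}
The fibration \eqref{eq:fib} gives an exact sequence of groups
$$\pi_{k+1}\Diff_\partial(M_d) \overset{\partial}\lra \pi_k \Diff_\partial(M_{d+1}) \overset{j}\lra \pi_k P(M_d),$$
on whose first two terms $\delta_d$ and $\delta_{d+1}$ are defined. If $F \in P'(M_d)$ lies over $f \in \Diff_\partial(M_d)$, then $t \mapsto DF|_{Q_d \times \{t\}}$ is a path in $\Omega^{d-2}\GL$ from the basepoint to $Df|_{Q_d}$. The Jacobian therefore maps \eqref{eq:fib} to the path fibration of $\Omega^{d-2}\GL$, and naturality of connecting maps shows that $\delta_{d+1} \circ \partial = \pm\delta_d$.

Choose $a$ with $\delta_{d+1}(a) \neq 0$. Since $j(a)$ is in the image of $\sigma_*$, Lemma \ref{lem:reflect} (i) gives $j(\rho(a)) = \rho(j(a)) = j(a)$. Hence $a \cdot \rho(a)^{-1} = \partial b$ for some $b$, and by Lemma \ref{lem:reflect} (ii)
\[
\pm\delta_d(b) = \delta_{d+1}(a) - \delta_{d+1}(\rho(a)) = 2\delta_{d+1}(a) \neq 0. \qedhere
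\]
\end{proof}

By Propositions \ref{prop:zero} and \ref{prop:nonzero} there is a $d$ with $2n+1 \leq d \leq 4n$ for which $\delta_d = 0$ and $\delta_{d+1} \neq 0$. By Proposition \ref{prop:descent}, the map $\sigma : P(M_{d-1}) \to P(M_{d-1} \times I)$ is then not onto on $\pi_{4n-d}$. As $4n-d \leq 2n-1$, it is not $(2n-1)$-connected. But $M_{d-1}$ has dimension $d-1 \geq 2n$, so $\phi(2n) \leq 2n-2$. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Proposition \ref{prop:zero}}\label{sec:zero}

Put $d=2n+1$. Represent an element of $\pi_{2n}\Diff_\partial(M_d)$ by a family $f_z$, $z \in I^{2n}$, with $f_z = \Id$ for $z \in \partial I^{2n}$. Let $\alpha \in \pi_{4n-1}(\GL_d(\bR))$ be the class of the map $(z,x) \mapsto D_x f_z$ on the cube $I^{2n} \times Q_d$. We must show that $\alpha$ is stably trivial. Let $v = (0,\ldots,0,1) \in \bR^d$.

\begin{lem}\label{lem:secant}
The map $\GL_d(\bR) \to \bR^d \setminus \{0\}$, $A \mapsto Av$, sends $\alpha$ to zero.
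\end{lem}

\begin{proof}
Extend each $f_z$ by the identity to $\bR^d$. We may then replace $Q_d = Q_{d-1} \times [0,1]$ by the longer cube $Q^+ = Q_{d-1} \times [-2,1]$ without changing $\alpha$. For $0 \leq s \leq 2$ define $H_s : I^{2n} \times Q^+ \to \bR^d$ by
$$H_s(z,x) = \int_0^1 (D_{x+tsv} f_z)\, v \, dt =
\begin{cases}
(D_x f_z)\, v & \text{if } s=0,\\[2pt]
\frac{1}{s}\big(f_z(x+sv) - f_z(x)\big) & \text{if } s>0.
\end{cases}$$
This is continuous in $(s,z,x)$, and is never zero because $f_z$ is a diffeomorphism. If $x \in \partial Q^+$ then the segment from $x$ to $x+2v$ misses the interior of $M_d$, so $H_s(z,x)=v$. We also have $H_s(z,x)=v$ for $z \in \partial I^{2n}$. Thus $H_0$, which represents the image of $\alpha$, is homotopic to $H_2$ in $\bR^d \setminus \{0\}$ relative to the boundary.

Each $f_z$ preserves the slab $0 < x_d < 1$ and is the identity outside it, so it changes the last coordinate of any point by less than $1$. Hence $H_2$ takes values in the half-space $x_d > 0$. This is convex, so $H_2$ is nullhomotopic relative to the boundary.
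\end{proof}

By Lemma \ref{lem:secant} and the fibration $O(2n) \to O(2n+1) \to S^{2n}$, the class $\alpha$ comes from $\pi_{4n-1}(O(2n))$. The vector bundle over $S^{4n}$ with clutching function $\alpha$ is therefore stably isomorphic to an oriented bundle $\zeta$ of rank $2n$. Its Euler class lies in $H^{2n}(S^{4n};\bZ)=0$, so
$$p_n(\zeta) = e(\zeta)^2 = 0.$$
But the homomorphism $p_n : \bZ \cong \pi_{4n-1}(O) \to H^{4n}(S^{4n};\bZ)$ is injective \cite{Bott, Kervaire}, so $\alpha$ is stably trivial. \qed

\section{Proof of Proposition \ref{prop:nonzero}}\label{sec:nonzero}

We use the following case of the fundamental theorem of simply-connected surgery; see \cite[Chapter II]{Browder} or \cite[\S 10 and \S 13A]{Wall}. A class $u \in [X/\partial X, G/O]$ determines, via $G/O \to BO$, a stable vector bundle $\xi_u$ on $X$ which is trivialised over $\partial X$. (Some conventions replace $\xi_u$ by its negative, which would not affect the argument.)

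\begin{thm}[Browder, Novikov, Sullivan, Wall]\label{thm:surgery}
Let $M$ be a compact simply-connected smooth manifold of dimension $4n+1 \geq 5$, and $X = M \times I$. The surgery obstruction is a function $[X/\partial X, G/O] \to \bZ/2$, additive for concatenation in the $I$-direction. If it vanishes on $u$, then there exist
\begin{enumerate}[(i)]
\item a compact smooth manifold $X'$ and a homotopy equivalence $h : X' \to X$ which restricts to a diffeomorphism between collars of the boundaries, and
\item a stable isomorphism $TX' \cong h^*(TX \oplus \xi_u)$ which over $\partial X'$ is given by $Dh$ and the trivialisation of $\xi_u$.
\end{enumerate}
\end{thm}

Take $M = M_{4n+1}$, so that $X = M_{4n+2} \cong S^2 \times I^{4n}$, and let $Q = Q_{4n+2}$ be the cube $\{*\} \times I^{4n}$. Projection to this cube gives a map
$$q : X/\partial X \lra Q/\partial Q = S^{4n}.$$
In the exact sequence $\pi_{4n}(G/O) \to \pi_{4n}(BO) \to \pi_{4n}(BG)$ the middle group is $\bZ$, and the last is a stable homotopy group of spheres in positive degree, so is finite. There is therefore a $w \in \pi_{4n}(G/O)$ whose image $\xi \in \pi_{4n}(BO)$ is non-zero. After doubling $w$, we may suppose that the surgery obstruction vanishes on $u = q^*w$. Let $h : X' \to X$ be given by Theorem \ref{thm:surgery}, and note that $\xi_u = q^*\xi$.

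The manifold $X'$ is a simply-connected $h$-cobordism on $M$, of dimension $4n+2 \geq 6$, with a given product structure on $\partial M \times I$. By the $h$-cobordism theorem \cite{Smale} this product structure extends over $X'$. We may thus identify $X'$ with $M \times I$ in such a way that $h$ is the identity near $M \times \{0\} \cup \partial M \times I$ and, by uniqueness of collars, is $f \times \Id$ near $M \times \{1\}$ for some $f \in \Diff_\partial(M)$. We claim that $\delta_{4n+1}([f]) \neq 0$.

Since $X \subset \bR^{4n+2}$, both $TX$ and $h^*TX$ are trivialised. The isomorphism in (ii) is then a stable trivialisation of $h^*q^*\xi$ over $X$, which on $\partial X$ differs from the given one by the matrix-valued function $Dh$. Restricting to $Q$, we see that $Dh|_{\partial Q}$ is a clutching function for the pullback of $\xi$ along
\begin{equation}\label{eq:degree}
S^{4n} = Q/\partial Q \lra X/\partial X \overset{h}\lra X/\partial X \overset{q}\lra S^{4n}.
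\end{equation}
All three maps are isomorphisms on $H_{4n}(-;\bZ)$: the outer two by the K\"unneth theorem, and $h$ because it is a homotopy equivalence on both $X$ and $\partial X$. So \eqref{eq:degree} has degree $\pm 1$, and $Dh|_{\partial Q}$ represents $\pm\xi \in \pi_{4n}(BO) = \pi_{4n-1}(O)$.

On the other hand, $Dh|_{\partial Q}$ equals $Df \oplus 1$ on the face $Q_{4n+1} \times \{1\}$ and is the identity on all the other faces, so it represents $\pm\delta_{4n+1}([f])$. Hence $\delta_{4n+1}([f]) = \pm\xi \neq 0$. \qed

\end{document}
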